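\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\tb}{\mathtt{tb}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\xist}{\xi_{\mathrm{st}}}

\begin{document}

\title{Exceptional torus knots up to Legendrian isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a contactomorphism of an overtwisted $3$-sphere which preserves an exceptional Legendrian or transverse torus knot is contact isotopic to the identity. There is no restriction on the classical invariants or the Giroux torsion. It follows that, in all overtwisted structures but one, each class in the known coarse classification of these knots consists of exactly two isotopy classes. In the remaining structure the isotopy classes correspond to the elements of the contact mapping class group. The proof rests on a set of generators for the contact mapping class group of an arbitrary tight solid torus.
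\end{abstract}

\maketitle

\section{Introduction}
Legendrian knots can be classified up to Legendrian isotopy or up to \emph{coarse equivalence}, that is, up to a contactomorphism of the ambient manifold. In the standard sphere $(S^3,\xist)$ the two notions agree~\cite{elia92}, and there the torus knots were classified by Etnyre and Honda~\cite{etho01}. In an overtwisted sphere the notions differ, and for non-trivial exceptional knots the known classifications are coarse. This paper treats the isotopy problem for torus knots.

\begin{defn}
A Legendrian or transverse knot in an overtwisted contact $3$-manifold is \emph{exceptional} (or \emph{non-loose}) if its complement is tight, and \emph{loose} otherwise.
\end{defn}

Knots are oriented, and contactomorphisms preserve the coorientation. The overtwisted structure on $S^3$ with $d_3$-invariant $d\in\Z+1/2$ is denoted by~$\xi_d$. For the $(p,q)$-torus knot we assume $|p|,|q|\geq2$.

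Eliashberg and Fraser~\cite{elfr09} gave the coarse classification of exceptional unknots: they live in $\xi_{1/2}$ and have $\tb>0$. Geiges and Onaran~\cite{geon20} obtained the first such results for torus knots. Their main theorem counts the strongly exceptional left-handed trefoils with $\tb=-5$ or $\tb<-6$. Matkovi\v{c}~\cite{matk22} dealt with negative torus knots of $\tb<pq$. Etnyre, Min and Mukherjee~\cite{emm22} then completed the coarse classification for all torus knots, including those with torsion in the complement. They left the classification up to isotopy to future work; that question had been studied only for the unknot, by Vogel~\cite{voge18}.

The two classifications are related by the contact mapping class group
\[ G(\xi)=\pi_0\,\mathrm{Cont}(S^3,\xi), \]
which acts transitively on the isotopy classes within a coarse class. For overtwisted $\xi$ this group surjects onto $\Z_2$ by work of Dymara~\cite{dyma01}. The following result is proved in~\cite{voge18}, where it is attributed to Chekanov.

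\begin{thm}[Chekanov, Vogel]\label{thm:CV}
For $d\neq1/2$ we have $G(\xi_d)\cong\Z_2$.
\end{thm}

What is missing is the stabiliser of a given knot. We determine it for every exceptional torus knot.

\begin{thm}\label{thm:main}
Let $L$ be an exceptional Legendrian or transverse torus knot in an overtwisted $(S^3,\xi)$. Every contactomorphism that maps $L$ to itself is contact isotopic to the identity. Hence $G(\xi)$ acts simply transitively on the isotopy classes of knots coarsely equivalent to~$L$.
\end{thm}

\begin{cor}\label{cor:two}
Coarse equivalence never determines the isotopy class of an exceptional torus knot. In $(S^3,\xi_d)$ with $d\neq1/2$, each coarse class of exceptional Legendrian or transverse torus knots consists of exactly two isotopy classes.
\end{cor}

Together with \cite{emm22}, this classifies the exceptional torus knots in these structures up to isotopy. Here is what becomes of the main theorem of~\cite{geon20}. As in \cite{emm22}, we take `strongly exceptional' to mean that the complement has no convex torsion.

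\begin{cor}\label{cor:lht}
Up to Legendrian isotopy there are exactly four strongly exceptional left-handed trefoils for each $\tb\neq1$, and exactly six for $\tb=1$. For every negative torus knot, each coarse class of strongly exceptional realisations consists of exactly two isotopy classes.
\end{cor}

In Section~\ref{section:bypasses} we collect the tools. In Section~\ref{section:solid} we show that the contact mapping class group of any tight solid torus is generated by twists along convex tori. The universally tight case with two dividing curves was settled by Min~\cite{min22}. In Section~\ref{section:twists} we prove that these twists become trivial in an overtwisted sphere. An exceptional torus knot leads to Heegaard tori with two tight sides, and in Sections~\ref{section:splitting} and~\ref{section:proof} we reduce such tori to a normal form that is unique up to contact isotopy. Following a Heegaard torus through a sequence of bypasses is a technique from \cite{etho01,emm22}. Its use for contact mapping class groups goes back to Colin~\cite{coli97} and Giroux--Massot~\cite{gima17}. An elementary analysis of pairs of bypasses is postponed to Section~\ref{section:computations}.

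\begin{rem}\label{rem:half}
In $\xi_{1/2}$ we obtain the number of isotopy classes only as the order of $G(\xi_{1/2})$, which we have not determined. It is stated in \cite{voge18} that this order is four, and also that there are exactly two oriented exceptional unknots with $\tb=1$ up to isotopy. These two statements cannot both hold. The complement of such an unknot is a tight solid torus with two longitudinal dividing curves, so by Lemma~\ref{lem:base} its stabiliser is trivial, and its orbit has $|G(\xi_{1/2})|$ elements. We therefore use neither statement. Theorem~\ref{thm:CV} is not involved in this conflict, and the proof of Theorem~\ref{thm:main} does not depend on~\cite{voge18}.
\end{rem}

\section{Bypasses and twists}\label{section:bypasses}
\subsection{Convex surfaces}
We use convex surface theory as in \cite{giro91,hond00}. On a manifold with boundary, contactomorphisms and their isotopies are the identity near the boundary. Giroux's flexibility theorem holds with parameters~\cite{gima17}, so we may adjust characteristic foliations at will. The following facts are standard; cf.~\cite[Section~2]{min22}.
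\begin{itemize}
\item[(C1)] Suppose a contactomorphism preserves a cooriented closed convex surface, and its restriction is isotopic to the identity through diffeomorphisms preserving the dividing set. Then it can be isotoped to be the identity near the surface. A contactomorphism preserving a Legendrian knot can likewise be isotoped to be the identity near the knot.
\item[(C2)] An isotopy of the attaching arcs of a system of disjoint bypasses, compatible with the dividing set, is covered by an isotopy of the bypasses, uniquely up to contact isotopy. We call this \emph{sliding}.
\item[(C3)] Two convex surfaces that are smoothly isotopic, relative to their Legendrian boundary if there is one, are related by finitely many contact isotopies and bypass attachments \cite{coli97,hond02}.
\end{itemize}

Our convex tori have $2k$ essential dividing curves $\gamma_i$, $i\in\Z_{2k}$. In standard form such a torus has a neighbourhood invariant under translation along these curves, and it has one Legendrian divide between any two consecutive ones. A \emph{layer} is a copy of $T^2\times I$. From the classification in \cite{giro00,hond00} we need the following.
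\begin{itemize}
\item[(C4)] A tight structure on a solid torus with two dividing curves is determined by its relative Euler class. In a tight solid torus, the slopes of the boundary-parallel convex tori fill the arc from the meridian (excluded) to the boundary slope. The layer between two such tori of equal slope, with two dividing curves each, is $I$-invariant.
\item[(C5)] Basic slices in a continued fraction block can be shuffled. If $s_-,s,s_+$ are the vertices of a Farey triangle in this order, basic slices $[s_-,s]$ and $[s,s_+]$ of equal sign form a basic slice; if the signs differ, the union is overtwisted. A minimally twisting union of basic slices of equal sign is a piece of $\ker(\cos z\,dx+\sin z\,dy)$. In this model each of the convex tori is a perturbation of a torus $\{z=\mathrm{const}\}$, invariant under translation along its dividing curves.
\end{itemize}
An $S^1$-invariant contact structure on $A\times S^1$, for a surface $A$, has a dividing set $\Gamma\subset A$. The fibres over $\Gamma$ are Legendrian, and every section is convex with dividing set~$\Gamma$; see~\cite{giro01}.

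\subsection{Bypasses on tori}
Bypasses are understood to be parametrised, together with the germ of a neighbourhood. The \emph{centre} of a bypass is the dividing curve through the midpoint of its attaching arc. A bypass on a torus that creates no contractible dividing curve is of one of four kinds~\cite{hond00}:
\begin{itemize}
\item[--] \emph{trivial}, in which case its layer is $I$-invariant~\cite{hond02};
\item[--] \emph{slope-changing}, if $k=1$ and the ends of the arc do not lie on the centre, in which case its layer is a basic slice;
\item[--] \emph{decreasing}, if the arc meets three distinct dividing curves;
\item[--] \emph{increasing}, that is, the reverse of a decreasing bypass.
\end{itemize}
The layer of a decreasing bypass is $S^1$-invariant over an annulus. Its dividing set consists of spanning arcs and one boundary-parallel arc, which joins the two divides next to the centre. So for two decreasing bypasses on opposite sides of a torus we have:
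\begin{itemize}
\item[(C6)] If the centres agree, the bypasses can be slid to form an overtwisted disc. If the centres are adjacent, the two layers together are $I$-invariant.
\end{itemize}

For a bypass $B$ inside a solid torus $V$, attached to $\partial V$, let $V(B)$ be what remains after removing its layer. The next proof uses Honda's method of templates~\cite{hond01}.

\begin{lem}\label{lem:cancel}
Let $V$ be a tight solid torus with convex boundary.
\begin{itemize}
\item[(a)] If two bypasses in $V$ have the same attaching arc and are not increasing, some contactomorphism of $V$ maps one to the other.
\item[(b)] Suppose $V$ contains decreasing bypasses $B,B'$ with centres $\gamma_i\neq\gamma_j$. Then $j\neq i\pm1$. If $k\geq3$, there is a decreasing bypass with centre $\gamma_j$ that is disjoint from~$B$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We must show that the contact structure on $V(B)$ depends only on the arc. This is clear for a trivial bypass, and follows from the Euler class for a slope-changing one. For a decreasing bypass with centre $\gamma_i$, let $V^{\pm}$ be obtained from $V$ by attaching a decreasing bypass with centre $\gamma_{i\pm1}$ on the outside. By (C6) we have $V(B)\cong V^{\pm}$, and the identification of the boundaries depends only on the arc.

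(b) The manifolds $V^\pm$ are tight, so $j\neq i\pm1$ by (C6). If $k\geq3$, we can choose the sign so that $\gamma_j$ is not adjacent to $\gamma_{i\pm1}$. Then $B'$ extends to a bypass in $V^\pm\cong V(B)$ with centre~$\gamma_j$, and hence gives one in $V$ disjoint from~$B$.
\end{proof}

\subsection{Twists}\label{subsection:twists}
Consider a free contact circle action $R_t$, $t\in\R/\Z$, on a layer, preserving the levels. Multiply its Hamiltonian by an invariant function equal to $1$ near one end and $0$ near the other. The time-one map of the resulting flow is the identity near both ends; we call it a \emph{twist}. Its isotopy class does not depend on the cut-off function, so a twist can be moved about within any invariant layer.

For a convex torus $T$, translation along the dividing curves gives a twist~$\tau_T$. By flexibility it depends only on $T$, up to isotopy and inversion. Sliding a bypass once around $T$ has the same effect as applying~$\tau_T^{\pm1}$.

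\section{Contactomorphisms of tight solid tori}\label{section:solid}
Let $V$ be a tight solid torus with convex boundary. We arrange that the Legendrian rulings are meridians. Let $2n$ be the number of points in which a ruling meets the dividing set.

\begin{lem}\label{lem:base}
If $n=1$, every contactomorphism $\phi$ of $V$ is isotopic to the identity.
\end{lem}

\begin{proof}
This is Colin's argument; see also~\cite{min22}. Every convex meridional disc $D$ bounded by a ruling has a single dividing arc. So the bypasses in (C3) that lead from $D$ to $\phi(D)$ are all trivial, and we may assume that $\phi$ is the identity near~$D$. The complement of $D$ is a tight ball, whose contactomorphism group is connected~\cite{elia92}.
\end{proof}

\begin{thm}\label{thm:solid}
Every contactomorphism of $V$ is isotopic to a product of twists along convex tori parallel to~$\partial V$.
\end{thm}

Let $\TT$ be the normal subgroup of contactomorphisms that are isotopic to such a product, and let $Q$ be the quotient group. Assume $n\geq2$. A bypass is \emph{straight} if its arc is a segment of a ruling. In this section we only consider bypasses that can be slid to straight ones. They are decreasing if $k\geq2$ and slope-changing if $k=1$, and in either case $V(B)$ has a smaller value of~$n$.

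The \emph{type} of a bypass is the index of its centre. Two bypasses are \emph{equivalent} if they are related by sliding and by elements of~$\TT$. The group $Q$ acts on the set $\BB_i$ of equivalence classes of type~$i$. The next lemma is proved in Section~\ref{section:computations}.

\begin{lem}\label{lem:pairs}
\begin{itemize}
\item[(a)] Disjoint straight bypasses of the same type are equivalent.
\item[(b)] For $i\neq j$, all disjoint pairs of straight bypasses of types $i,j$ lie in the same $Q$-orbit of $\BB_i\times\BB_j$. For $k\geq3$ this holds for all disjoint pairs, straight or not.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:solid}]
We use induction on $n$, starting with Lemma~\ref{lem:base}. Let $n\geq2$.

First, \emph{any two straight bypasses are joined by a chain of straight bypasses in which consecutive members are disjoint}. Each of the two is disjoint from a meridional disc bounded by a ruling. Divide an isotopy between these discs into steps so short that the two discs of each step are disjoint from a third one. Make all the discs convex. Each then has a boundary-parallel dividing arc, and so it carries a straight bypass.

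It follows that any two types occurring in $V$ are realised by a disjoint pair. For $k\geq3$ this is Lemma~\ref{lem:cancel}(b). For $k\leq2$ at most two types occur, and the chain provides a straight pair.

Second, \emph{$Q$ acts simply transitively on each non-empty $\BB_i$}. Transitivity is Lemma~\ref{lem:cancel}(a). Suppose $\phi(B)$ is equivalent to~$B$. The fundamental group of the space of attaching arcs in question is generated by the translation along the dividing curves, and sliding along this loop acts as a twist. So after composing with an element of $\TT$ we may assume that $\phi$ is the identity near $\partial V\cup B$. Then $\phi$ is supported in $V(B)$, and it lies in $\TT$ by induction.

The orbit in Lemma~\ref{lem:pairs}(b) is therefore the graph of an equivariant bijection $f_{ji}\colon\BB_i\to\BB_j$. Set $f_{ii}=\mathrm{id}$. We claim that
\begin{equation}\label{eqn:cocycle}
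f_{lj}\circ f_{ji}=f_{li}.
\end{equation}
Only the case of three distinct types needs proof, and then $k\geq3$. Take a bypass $B$ of type~$i$. By Lemma~\ref{lem:cancel}(b), the types $j$ and $l$ both occur in $V(B)$, so they are realised there by a disjoint pair. The arcs of this pair can meet the curve formed from $\gamma_{i-1},\gamma_i,\gamma_{i+1}$ only in endpoints, and from opposite sides. We can thus slide them off the region where $B$ was attached. This gives three pairwise disjoint bypasses in~$V$, which proves~(\ref{eqn:cocycle}).

Finally, let $\phi$ be any contactomorphism, and join a straight bypass $B$ of type $i$ to $\phi(B)$ by a chain. By Lemma~\ref{lem:pairs} and (\ref{eqn:cocycle}) we have $[\phi(B)]=f_{ii}[B]=[B]$. Since $Q$ acts freely, $\phi\in\TT$.
\end{proof}

\section{Twists in an overtwisted sphere}\label{section:twists}
From now on $\xi$ is an overtwisted structure on~$S^3$. We call a contactomorphism \emph{trivial} if it is contact isotopic to the identity.

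\subsection{Slopes}\label{subsection:slopes}
Heegaard tori will be \emph{marked}: the two sides $V_1,V_2$ are numbered, and their cores are oriented. Isotopies and maps of tori are required to respect markings. The meridians of $V_1$ and $V_2$ have slope $\infty$ and~$0$, slopes increase cyclically from $V_1$ towards $V_2$, and the $(p,q)$-torus knot has slope~$q/p$.

The \emph{height} of $q/p$ is $|p|+|q|$. A slope $s\neq0,\infty$ has two \emph{parents} $s_-<s<s_+$, its only Farey neighbours of smaller height. They span a Farey triangle with~$s$. Of two adjacent slopes other than $0,\infty$, one is a parent of the other.

\begin{defn}
A \emph{splitting torus} is a marked convex Heegaard torus both of whose sides are tight.
\end{defn}

The slope $s$ of a splitting torus $T$ is neither $0$ nor~$\infty$. If $T$ has two dividing curves, there are basic slices $[s_-,s]\subset V_1$ and $[s,s_+]\subset V_2$ adjacent to~$T$. Indeed, by (C4) this could fail only for $s=-m$ or $s=-1/m$ with $m$ a positive integer. But then one side would be a standard neighbourhood of an exceptional unknot with $\tb=-m$, contradicting~\cite{elfr09}.

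\subsection{Triviality of twists}
The first lemma amounts to a computation of Dymara's invariant.

\begin{lem}\label{lem:formal}
Let $T$ be a Heegaard torus near which $\xi$ is invariant under a circle action as in Section~\ref{subsection:twists}. If one side of $T$ is overtwisted, the twist along $T$ is trivial.
\end{lem}

\begin{proof}
Identify $T$ with the Clifford torus so that $R_t$ becomes a subgroup of the standard $T^2$-action on~$S^3$. Let $\Delta$ be an overtwisted disc, say in~$V_2$. Define a loop of contact structures by
\[ \xi_t=R_t^*\xi\;\text{ on }V_1,\qquad \xi_t=\xi\;\text{ on }V_2.\]
The flow defining the twist, extended by $R_t$ over $V_1$, is a smooth isotopy $\psi_t$ from the identity to the twist with $\psi_t^*\xi=\xi_t$. By Gray stability and Eliashberg's parametric $h$-principle~\cite{elia89}, it suffices to contract $\xi_t$ as a loop of plane fields fixed near~$\Delta$.

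The loop is defined for any plane field that is $R$-invariant near~$T$, and a homotopy of such fields gives a homotopy of loops. Since $S^2$ is simply connected, we may assume that $\xi$ is $T^2$-invariant near~$T$. The class of the loop then depends additively on the class of $R$ in $\pi_1(T^2)$. So it is enough to treat the case where $R$ acts freely on~$V_1$.

Let $\eta$ be the $R$-invariant plane field on $V_1$ that agrees with $\xi$ along a meridional disc. Relative to the boundary, $\xi|_{V_1}$ is homotopic to $\eta$, modified in a small ball by an element of $\pi_3(S^2)$. The loop now consists in moving this ball around an orbit, together with a frame adapted to the plane field. The adapted frames form a circle bundle over the simply connected space $S^3\setminus\Delta$. Hence the motion can be deformed into a rotation of a fixed ball about the normal to the plane.

Every element of $\pi_3(S^2)$ has a representative that is equivariant under this rotation. To see this, take a map $f$ of degree $m$ from a half-disc to $S^2$ that sends the boundary to the north pole. Then $(\rho e^{i\theta},z)\mapsto e^{i\theta}\cdot f(\rho,z)$ has Hopf invariant~$\pm m$. For such a representative the loop is constant.
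\end{proof}

\begin{lem}\label{lem:twist}
The twist along any convex Heegaard torus $T$ is trivial.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:formal} we need only consider splitting tori. Since the layers of decreasing bypasses are $S^1$-invariant, we may assume that $T$ has two dividing curves. We use induction on the height of its slope~$s$. If $s$ or $1/s$ is an integer, Lemma~\ref{lem:base} applies to one of the sides. Otherwise consider basic slices $[s_-,s]$ and $[s,s_+]$ adjacent to~$T$, and let $T_\pm$ be their other boundary tori.

Suppose the slices can be chosen to have the same sign. In the $T^2$-invariant model of (C5), a twist depends additively on its direction in~$H_1(T)$. For suitably oriented twists we thus have $\tau_T\simeq\tau_{T_-}\tau_{T_+}$. Both factors are trivial, by induction or by Lemma~\ref{lem:formal}.

Suppose instead that the signs are opposite for every choice, so the union of the two slices is overtwisted. By symmetry we may assume that $s_+$ is a parent of~$s_-$. Let $s'$ be the other parent of~$s_-$. We claim that $[s_-,s]$ is preceded in $V_1$ by a basic slice of the same sign. If $s'\neq\infty$, there is a slice $[s',s_-]$. It lies in the same continued fraction block as $[s_-,s]$, so its sign must be the same, or else we could shuffle. If $s'=\infty$, then $T_-$ bounds a standard neighbourhood of a Legendrian knot, and stabilisation provides a slice of either sign.

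By (C5), we can now move $\tau_T$ to a pre-Lagrangian torus in $V_1$ of slope less than~$s_-$. One side of this torus contains the overtwisted union, and Lemma~\ref{lem:formal} applies.
\end{proof}

\begin{prop}\label{prop:trivial}
A contactomorphism $\phi$ of $(S^3,\xi)$ is trivial in each of the following cases.
\begin{itemize}
\item[(a)] It is supported in a tight side of a convex Heegaard torus.
\item[(b)] It preserves a splitting torus $T$ and one of its dividing curves. The second condition is automatic if there are only two dividing curves.
\end{itemize}
\end{prop}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:solid} and Lemma~\ref{lem:twist}. In (b), the map $\phi$ acts as the identity on $H_1(T)$, since it preserves the marking. It respects the orientations of the dividing curves, which alternate; this gives the last sentence. It preserves every dividing curve, so (C1) makes it the identity near~$T$. Now apply (a) to both sides.
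\end{proof}

\section{Splitting tori}\label{section:splitting}
Two splitting tori are \emph{neighbours} if, up to contact isotopy, one is obtained from the other by attaching a bypass. They are \emph{connected} if they are joined by a chain of neighbours.

We shall use Newman's lemma~\cite{newm42}. Suppose a set carries a notion of reduction that admits no infinite sequences, and that any two reductions of the same element can be reduced further, in zero or more steps, to a common element. Then each class of the equivalence relation generated by reduction contains exactly one irreducible element.

\subsection{Two dividing curves}
\begin{lem}\label{lem:farey}
Suppose $T$ and $\phi(T)$ are joined by a chain of neighbouring splitting tori with two dividing curves each. Then $\phi$ is trivial.
\end{lem}

\begin{proof}
Consider the contact isotopy classes of splitting tori with two dividing curves. A reduction is the passage across a basic slice to another such torus whose slope is a parent of the original slope. Of two non-isotopic neighbours, one is a reduction of the other. Reductions lower the height. Let $T',T''$ be two reductions of a torus of slope~$s$.

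Suppose both have slope $s_-$; the case of $s_+$ is symmetric. Fix a slice $[s,s_+]\subset V_2$ as in Section~\ref{subsection:slopes}. Its union with either of the two slices $[s_-,s]$ lies in a tight side of $T'$ or~$T''$. By (C5), these two slices therefore have the same sign. By (C4), a contactomorphism of $V_1$ maps $T'$ to~$T''$, and it is trivial by Proposition~\ref{prop:trivial}(a). So $T'$ and $T''$ are contact isotopic.

Suppose the slopes are $s_-$ and~$s_+$. The layer between $T'$ and $T''$ lies in a tight side of~$T'$, so it is a basic slice. Then one of the two tori is a reduction of the other.

By Newman's lemma, $T$ reduces to a unique irreducible class~$[T^*]$, and $\phi(T)$ reduces to the same class. So $\phi(T^*)$ is contact isotopic to~$T^*$, and Proposition~\ref{prop:trivial}(b) applies.
\end{proof}

\subsection{Tame tori}
Let $T$ be a splitting torus of slope~$s$. An \emph{inner torus} $T_i\subset V_i$ is a convex torus parallel to $T$ with two dividing curves of slope~$s$. Inner tori can be obtained by attaching decreasing bypasses. We call $T$ \emph{tame} if the layer between $T_1$ and $T_2$ is $I$-invariant for some choice of inner tori, and \emph{wild} otherwise. A splitting torus with two dividing curves is tame.

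\begin{prop}\label{prop:tame}
Every neighbour of a tame torus is tame. If a tame torus $T$ is connected to $\phi(T)$, then $\phi$ is trivial.
\end{prop}

\begin{proof}
Let the layer between $T_1$ and $T_2$ be $I$-invariant. Then $T_1$ and $T_2$ are isotopic splitting tori. Any other inner torus $T_1'\subset V_1$ lies in a tight side of~$T_2$, so the layer between $T_1'$ and $T_2$ is $I$-invariant by~(C4). The same applies to changing~$T_2$. Thus any choice of inner tori exhibits the tameness, and all inner tori lie in one contact isotopy class~$\widehat T$.

Let $T'$ be a neighbour of $T$ of the same slope, say with $V_1\subset V_1'$. Inner tori in $V_1$ and $V_2'$ serve for both $T$ and~$T'$. So $T'$ is tame and $\widehat{T'}=\widehat T$. Neighbours of different slopes have two dividing curves each. Replacing each member of a chain by its inner torus, we are reduced to Lemma~\ref{lem:farey}.
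\end{proof}

\subsection{Wild tori}
We orient all divides of a torus in the same direction.

\begin{lem}\label{lem:wild}
Let $T$ be a wild torus that has an exceptional divide. Then $T$ lies in an $S^1$-invariant layer in which all its exceptional divides are fibres over a single contractible circle of the dividing set. In particular, they are Legendrian isotopic.
\end{lem}

\begin{proof}
Choose inner tori by attaching decreasing bypasses. The layer between them is $S^1$-invariant over an annulus~$A$. Its dividing set $\Gamma$ has two endpoints on each boundary circle, and the divides of $T$ are fibres over points of~$\Gamma$. Since $T$ is wild, $\Gamma$ does not consist of two spanning arcs only.

Suppose $\Gamma$ has a contractible closed component, and let $\delta$ be an innermost one. Legendrian realisation, in a section, of a parallel curve just outside $\delta$ gives an overtwisted disc. Its projection meets $\Gamma$ in $\delta$ only. So the fibres over all other components are loose, as claimed.

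Otherwise $\Gamma$ consists of two boundary-parallel arcs $a_1,a_2$, ending on $T_1$ and $T_2$ respectively, and possibly some essential circles. Let $c\subset A\setminus\Gamma$ be an essential circle separating $a_1$ from the other components. For any Farey neighbour $h$ of the slope $s$ of~$T$, there is a section in which $c$ lifts to a curve of slope~$h$. This curve is non-isolating, so we can realise it as a Legendrian curve of twisting zero. This yields a convex torus of slope $h$ enclosing~$T_1$. Take $h$ slightly less than~$s$. By (C4), the solid torus that it bounds around $T_1$ is overtwisted. Of the fibres over $\Gamma$ it meets only those over~$a_1$. Hence an exceptional divide must lie over~$a_1$. By symmetry it must also lie over~$a_2$, which is absurd.
\end{proof}

\section{Exceptional torus knots}\label{section:proof}
Let $L$ be an exceptional Legendrian $(p,q)$-torus knot with $\tb(L)\leq pq$, and let $\phi$ be a contactomorphism that is the identity near~$L$. By the bound on $\tb$, there is a convex Heegaard torus containing~$L$. We call such a torus a \emph{carrier} of~$L$, and we mark it so that $L$ has class $(p,q)$. Each side of a carrier can be pushed off $L$ by a contact flow, so carriers are splitting tori.

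The smooth mapping class group of the exterior of a torus knot, relative to the boundary, is generated by the meridional Dehn twist $\mathsf m$ along the boundary; see~\cite{budn10}.

\subsection{Carriers}
\begin{lem}\label{lem:path}
There is a carrier $T$ that is joined to $\phi(T)$ by a chain of neighbouring carriers.
\end{lem}

\begin{proof}
Relative to a neighbourhood of $L$, the torus $\phi(T)$ is smoothly isotopic to $\mathsf m^j(T)$ for some~$j$. We apply (C3) to the annuli obtained by cutting along~$L$. It then suffices to connect $T$ through carriers to one that agrees with $T$ near $L$ and represents $\mathsf m^j(T)$. In other words, we have to turn $T$ about~$L$.

If $\tb(L)<pq$, choose $T$ to be a helicoid in a standard neighbourhood of~$L$, making $pq-\tb(L)$ turns against the contact framing. Translation along $L$ is a contact flow, and it turns the helicoid about its axis. A cut-off of this flow does what we want.

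If $\tb(L)=pq$, a neighbourhood of $L$ is $S^1$-invariant over a disc whose dividing set is a diameter. Here $L$ is the central fibre, and we choose $T$ to lie over another diameter. Turn this second diameter near the centre, keeping its ends fixed. Generically it is tangent to the dividing set at finitely many times, and at each of these $T$ changes by an increasing or decreasing bypass.
\end{proof}

\begin{lem}\label{lem:divide}
A wild carrier has slope $q/p$ and contains an exceptional divide.
\end{lem}

\begin{proof}
Removing bigons between $L$ and the dividing set destabilises~$L$; see~\cite{etho01}. Destabilisations of exceptional knots are exceptional. So we may put the carrier in standard form with an exceptional knot $L'$ on it, which is a divide if the slope is $q/p$ and a ruling otherwise.

In the second case, slide a decreasing bypass off $L'$ and attach it. The result is a carrier of $L'$ of the same slope with fewer dividing curves. It is wild by Proposition~\ref{prop:tame}. Repeating the argument, we reach a wild torus with two dividing curves, which is impossible.
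\end{proof}

\begin{prop}\label{prop:low}
The contactomorphism $\phi$ is trivial.
\end{prop}

\begin{proof}
Take a chain as in Lemma~\ref{lem:path}. By Proposition~\ref{prop:tame} we may assume that all its members are wild. By Lemmas \ref{lem:divide} and~\ref{lem:wild}, each member then determines a Legendrian isotopy class, namely that of its exceptional divides. When a decreasing bypass is attached, every divide of the new torus is Legendrian isotopic to a divide of the old one. So this class is constant along the chain. Hence, after a contact isotopy, $\phi$ is the identity near an exceptional divide $\ell$ of~$T$.

Move $\ell$ through fibres once around the contractible circle of Lemma~\ref{lem:wild}, and extend this to a contact isotopy whose final map is the identity near~$\ell$. As a loop of framed knots, the motion is homotopic to one full rotation of the framing. So the final map is a trivial contactomorphism that represents $\mathsf m^{\pm1}$ in the exterior of~$\ell$. After composing $\phi$ with a power of it, $\phi(T)$ is smoothly isotopic to $T$ relative to a neighbourhood of~$\ell$.

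Let $\NN$ be the group of trivial contactomorphisms that are the identity near~$\ell$. Consider the $\NN$-orbits of carriers of $\ell$ that agree with $T$ near~$\ell$. A reduction is now the attachment of a decreasing bypass disjoint from~$\ell$. Bypasses disjoint from $\ell$ cannot change the slope. So by (C3), the orbits of $T$ and $\phi(T)$ are related by reductions and their inverses.

We check the hypothesis of Newman's lemma. Number the dividing curves $\gamma_1,\dots,\gamma_{2k}$, starting from~$\ell$. The centres of reductions are among $\gamma_2,\dots,\gamma_{2k-1}$. Let $B,B'$ be two reducing bypasses.
\begin{itemize}
\item[(i)] \emph{Same side, same centre.} After sliding, they are related by a contactomorphism of that side, by Lemma~\ref{lem:cancel}(a). It lies in $\NN$ by Proposition~\ref{prop:trivial}(a).
\item[(ii)] \emph{Same side, different centres.} By Lemma~\ref{lem:cancel}(b) the centres are not adjacent, which forces $k\geq3$. By the same lemma and (i), we may take $B$ and $B'$ to be disjoint. Attaching both gives a common reduction.
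\item[(iii)] \emph{Opposite sides.} The centres differ, since otherwise (C6) gives an overtwisted disc disjoint from~$\ell$. If they are not adjacent, attaching both bypasses gives a common reduction. If they are adjacent, the two reduced tori lie in the $S^1$-invariant layer of~(C6). They are contact isotopic there, relative to a neighbourhood of the fibre~$\ell$.
\end{itemize}
So $T$ reduces to a unique irreducible orbit $\NN T^*$, and $\phi$ preserves this orbit. After composing with an element of $\NN$, the map $\phi$ preserves $T^*$. As it fixes $\ell$, it preserves every dividing curve, and Proposition~\ref{prop:trivial}(b) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $L$ be an exceptional Legendrian torus knot preserved by~$\phi$. By (C1) we may assume that $\phi$ is the identity near~$L$, so that it also fixes stabilisations of~$L$.

Every exceptional $(p,q)$-torus knot with $\tb>pq$ has an exceptional stabilisation. Without convex torsion this is part of \cite[Theorem~1.4]{emm22}. With convex torsion, \cite[Theorem~1.12]{emm22} says that a further torsion layer can be attached to the knot exterior so that it stays tight, and such a layer begins with the basic slice of a stabilisation. We may thus assume $\tb(L)\leq pq$, and then $\phi$ is trivial by Proposition~\ref{prop:low}.

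Now let $\phi$ preserve an exceptional transverse torus knot. Its Legendrian approximations are exceptional \cite[Proposition~1.2]{etny13}, and any two of them become Legendrian isotopic after negative stabilisations \cite[Theorem~2.10]{etho01}. So $\phi$ preserves the isotopy class of one of them, and it is trivial by the Legendrian case.

The statement about the action of $G(\xi)$ follows by isotopy extension.\qed

\subsection{Proof of the corollaries}
Corollary~\ref{cor:two} follows from Theorem~\ref{thm:main}, the non-triviality of $G(\xi)$, and Theorem~\ref{thm:CV}. Strongly exceptional negative torus knots do not live in $\xi_{1/2}$, by \cite[Theorem~1.3]{emm22}; in that paper $\xi_{1/2}$ is called~$\xi_1$. For the left-handed trefoil there are two coarse classes for each $\tb\neq1$ and three for $\tb=1$, by \cite{geon20} and \cite[Theorems 1.4 and~1.5]{emm22}. Doubling these numbers gives Corollary~\ref{cor:lht}.\qed

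\section{Some computations}\label{section:computations}
It remains to prove Lemma~\ref{lem:pairs}. Identify $\partial V$ with $\R^2/\Z^2$ so that $\gamma_i=\{x=i/2k\}$ and the rulings have slope $r\in[0,1)$. If $k=1$, then $r>0$.

Number the three strands of the dividing set met by an attaching arc $1,2,3$ from left to right. After reflecting the coordinates if necessary, a bypass has the following effect. It joins strands $1$ and $2$ above the arc (the \emph{upper cap}), joins strands $2$ and $3$ below it (the \emph{lower cap}), and joins the lower part of strand $1$ to the upper part of strand~$3$ (the \emph{diagonal}). An arc is trivial if its left half cuts off a half-disc below it, or its right half cuts off a half-disc above it, and this half-disc misses the rest of the arc. A bypass exists along every trivial arc~\cite{hond02}.

Let $B,B'$ be disjoint straight bypasses. We may assume that the arc $\alpha$ of $B$ lies on the line $y=rx$ and starts at $x=0$. The arc $\alpha'$ of $B'$ lies on a line $y=rx+t$, and we call $t\in\R/\Z$ its \emph{offset}. Write $V(B,B')$ for the solid torus left after removing both layers. If $\alpha'$ is not increasing on $\partial V(B)$, then two applications of Lemma~\ref{lem:cancel}(a) give:
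\begin{itemize}
\item[$(*)$] Any two disjoint pairs of bypasses along $(\alpha,\alpha')$ are related by a contactomorphism of~$V$.
\end{itemize}

\subsection{Equal types}
Interchanging $B$ and $B'$ if necessary, we have $0<t\leq1/2$.

Suppose $k\geq2$, or $k=1$ and $t<\min\{r,1-r\}$. Then we can slide $B'$ until $t$ is small. Now $\alpha'$ runs just above the upper cap of~$\alpha$, so it is trivial on $\partial V(B)$. By $(*)$, the pair $(B,B')$ is the image of $B$ and a parallel copy of~$B$. Hence $B$ and $B'$ are equivalent.

Now let $k=1$. The arcs touch only when $t=r$ or $t=1-r$. Varying $r$ and $t$ by sliding, we reduce the remaining cases to $t=1/2$ and $r\in\{2/5,3/5\}$. It suffices to find a third bypass $B''$, disjoint from $B$ and $B'$, of the same type and with offset $1/4$ or~$3/4$. By the previous paragraph, $B''$ is then equivalent to both.

\emph{The case $r=2/5$.} The arcs $\alpha$ and $\alpha'$ meet $\gamma_0$ at the heights $0,2/5$ and $1/2,9/10$, and they meet $\gamma_1$ at $1/5$ and $7/10$. The arc with offset $1/4$ meets $\gamma_0$ at $1/4,13/20$ and $\gamma_1$ at~$9/20$. The segments $[0,1/4]\subset\gamma_0$ and $[1/5,9/20]\subset\gamma_1$ contain none of these points in their interior. So the left half of the new arc and the upper cap of $\alpha$ bound a half-disc as above. The arc is trivial on $\partial V(B,B')$, and this gives~$B''$.

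\emph{The case $r=3/5$.} The two arcs cut $\gamma_0$ into the segments
\[ a=[0,1/10],\quad b=[1/10,1/2],\quad c=[1/2,3/5],\quad d=[3/5,1],\]
and $\gamma_1$ into $e=[3/10,4/5]$ and $g=[4/5,13/10]$. On $\partial V(B,B')$ these form four dividing curves, in cyclic order $b$, $a\cup e$, $d$, $c\cup g$. The diagonals of $\alpha'$ and $\alpha$ lie on $b$ and $d$, respectively. So the reverses of $B'$ and $B$ are decreasing bypasses on the outside of $V(B,B')$ with centres $b$ and~$d$.

Inside $V(B,B')$ there is some decreasing bypass. As $V$ is tight, (C6) shows that its centre is $a\cup e$ or $c\cup g$. The arc with offset $1/4$ meets $b,e,d$, and the one with offset $3/4$ meets $d,g,b$. Sliding the bypass to one of these arcs gives~$B''$. This proves part~(a) of the lemma.

\subsection{Different types}
For $k\geq2$ the two centres are not adjacent, by Lemma~\ref{lem:cancel}(b).

\emph{The case $k\geq3$.} The two arcs meet at most one common dividing curve, in endpoints and from opposite sides. So all disjoint pairs of arcs of the given types are isotopic, whether straight or not. The second arc is decreasing on $\partial V(B)$, and $(*)$ applies.

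\emph{The case $k=2$.} Here $\alpha$ lies over $0\leq x\leq1/2$ and $\alpha'$ over $1/2\leq x\leq1$. Up to sliding there are two ranges, $0<t<1-r$ and $1-r<t<1$; the second is empty if $r=0$. In both, $\alpha'$ is slope-changing on $\partial V(B)$, so each range gives at most one orbit by~$(*)$.

Suppose $r>0$ and the first range occurs, and take $t$ small. The arc parallel to $\alpha'$ with offset $-t$ runs just below the lower cap of~$\alpha'$, so it is trivial on $\partial V(B,B')$. This yields a bypass $B''$ disjoint from $B$ and~$B'$. It is equivalent to $B'$ by part~(a), and $(B,B'')$ lies in the second range. So the two orbits coincide.

\emph{The case $k=1$.} Now $\alpha$ lies over $0\leq x\leq1$ and $\alpha'$ over $1/2\leq x\leq3/2$, and we have the same two ranges. In the second range, take $t$ close to~$1$. The lower cap of $\alpha$ and the upper cap of $\alpha'$ then form a contractible dividing curve, which contradicts tightness.

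In the first range, the midpoint of $\alpha'$ lies on $\gamma_0$ at a height in $(r,1)$. It is therefore on the dividing curve of $\partial V(B)$ that contains the diagonal of~$\alpha$. The ends of $\alpha'$ lie on the other dividing curve. So $\alpha'$ is slope-changing on $\partial V(B)$, and $(*)$ applies. This proves part~(b).\qed

\end{document}
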